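\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,bm,cite}
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{prop}{\textbf{Proposition}}[section]
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\st}{{\rm s.t.}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{\Delta}}\newcommand{\bGam}{\mathbf{\Gamma}}
\newcommand{\tK}{\tilde{\mathbf{K}}}\newcommand{\tG}{\tilde{\mathbf{G}}}
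\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\txi}{\tilde{\xi}}

\begin{document}
\title{Computing The Capacity Region Of The MIMO Broadcast Channel With A Common Message By Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Gaussian MIMO broadcast channel in which a transmitter sends a private message to each of two receivers and a common message to both. The capacity region is known, but only through a nonconvex log-determinant problem for which no convex reformulation and no polynomial-time algorithm have been available. First, we replace the layer covariances by their minimum mean square error (MMSE) matrices. In these variables the objective is still not concave, but a suitable measure of non-stationarity is convex, and it vanishes exactly at the global optima. Then, we show that for any fixed split of the common-message weight between the receivers, the optimal covariances are given by one explicit semidefinite program. A bisection on the split computes the maximum weighted sum rate, and covariances that achieve it, to accuracy $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. This holds for arbitrary channel matrices under sum-power, per-antenna or covariance constraints. Furthermore, the method extends to the channel with one common and two confidential messages. Finally, we work out an exact example in which all three messages are active.
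\end{abstract}

\section{Introduction}
A downlink often carries shared and individual traffic at the same time. The basic model for this is the two-receiver Gaussian MIMO broadcast channel with one common and two private messages. Its capacity region is the benchmark for joint multicast and unicast transmission. To use the benchmark, one has to be able to compute it.

Without the common message, computation is well understood. Weingarten \emph{et al.} \cite{WSS} proved that dirty paper coding (DPC) achieves the capacity region. The DPC rates are not concave in the covariances, but uplink-downlink duality \cite{VJG} turns the problem into a convex one, and Yu and Lan \cite{YuLan} extended the duality to per-antenna constraints. For the MIMO wiretap channel, Loyka and Charalambous \cite{Loyka} obtained global solutions from a concave-convex minimax formulation.

With a common message, Jindal and Goldsmith \cite{JG} proposed superimposing a common layer on DPC. Weingarten \emph{et al.} \cite{WSS2} proved this optimal on parts of the boundary. Geng and Nair \cite{GN} proved it optimal everywhere, and Xu and Chen \cite{XC} later gave another proof. The region with a common and two confidential messages was found in \cite{EU,LLPS}. The common layer is decoded by both receivers, so the duality of \cite{VJG} does not apply to it, and these regions are left as nonconvex problems. Lau \emph{et al.} \cite{LNY} showed by information-theoretic arguments that several such problems, including that of \cite{GN} under a covariance constraint, have a unique local maximizer. Yao and Jiang \cite{YJ} proved linear convergence of a difference-of-convex method under a Polyak--{\L}ojasiewicz-type condition, with a rate governed by an instance-dependent constant. Jiao \emph{et al.} \cite{Jiao} developed Arimoto--Blahut-type algorithms for covariance constraints. To our knowledge, none of these works gives a convex reformulation of the common-message problem or a polynomial bound on its complexity.

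This paper gives both. We start from an idea that Shi \emph{et al.} \cite{Shi} used for secrecy rate maximization. They rewrite a difference of log-determinants through auxiliary matrices, namely an MMSE matrix tied to the covariance by a linear matrix inequality (LMI), and the weight matrices of the WMMSE method \cite{WMMSE}. In \cite{Shi} this makes the objective concave when one receiver is degraded with respect to the other, and otherwise leads to a stationary point. In our problem the objective remains non-concave, so we apply the idea to the \emph{optimality condition} instead. First, we show that the derivative of the objective, taken in the MMSE coordinates of one receiver, is a convex function of the MMSE coordinates of the other. Then, we prove an identity that relates the derivatives in the two coordinate systems. Together these facts give an exact semidefinite program (SDP) and a polynomial-time algorithm. Furthermore, the same algorithm handles confidential messages. The capacity formulas themselves are quoted from \cite{GN,LLPS}. What is new is their solution.

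Section II states the problem. Section III solves a general layered problem by semidefinite programming, and Section IV uses this to compute the capacity regions. Section V contains an example and Section VI concludes. The proofs are in the appendices.

\emph{Notations}: Matrices are bold upper-case and vectors are bold lower-case. The symbols $\succeq$ and $\succ$ refer to the semidefinite order on real symmetric matrices, $\Vert\cdot\Vert$ is the spectral norm, and $\diag(\cdot)$ is a (block) diagonal matrix. Logarithms are natural, and the factor $1/2$ is dropped from all rates. The length of a rational input is its number of bits.

\section{System Model And Problem Formulation}
A transmitter with $n$ antennas sends $\bm{x}$, and receiver $i\in\{1,2\}$ observes
\begin{equation}
\bm{y}_i=\bH_i\bm{x}+\bm{z}_i,\qquad \bH_i\in\mathbb{R}^{n_i\times n},\quad \bm{z}_i\sim\mathcal{N}(0,\bI).
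\end{equation}
No rank or degradedness assumption is made.\footnote{A complex channel is a real channel of twice the size.} The average covariance $\bS$ of $\bm{x}$ must satisfy
\begin{equation}\label{eq:power}
\cA(\bS)\triangleq\sum_m\bC_m\bS\bC_m^T\preceq\bP,
\end{equation}
where $\bP\succ0$ and $\sum_m\bC_m^T\bC_m\succ0$. This covers a sum-power constraint, per-antenna constraints, a covariance constraint $\bS\preceq\bP$, and their combinations. The adjoint of $\cA$ is $\cA^*(\bN)=\sum_m\bC_m^T\bN\bC_m$. Taking traces in \eqref{eq:power} gives a rational bound $\Tr(\bS)\le P_T$ of polynomial length. We define
\begin{equation}
\bJ_i\triangleq\bH_i^T\bH_i,\qquad \bD\triangleq\bJ_1-\bJ_2,\qquad f_i(\bK)\triangleq\log\det(\bI+\bH_i\bK\bH_i^T),
\end{equation}
and fix a rational number $\gamma\ge1+P_T\max_i\Vert\bJ_i\Vert$ of polynomial length. A \emph{chain} of length $L\ge2$ is a tuple $\xi=(\bK_1,\ldots,\bK_L)$ in the compact convex set
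\begin{equation}
\cX\triangleq\{\xi:\ 0\preceq\bK_1\preceq\cdots\preceq\bK_L,\ \ \cA(\bK_L)\preceq\bP\}.
\end{equation}
With $\bK_0=0$, the difference $\bK_l-\bK_{l-1}$ is the covariance of layer $l$.

Let $\cC$ be the capacity region of triples $(R_0,R_1,R_2)$, where $R_0$ is the common rate. Since $\cC$ is closed, convex and closed under lowering rates, it is determined by the maxima of $\sum_j\lambda_jR_j$ for nonnegative weights. We label the receivers so that $\lambda_1\ge\lambda_2$. Common rate can always be used as private rate of receiver 1. Hence, if $\lambda_0<\lambda_1$, raising $\lambda_0$ to $\lambda_1$ does not change the maximum. We therefore assume $\lambda_0\ge\lambda_1\ge\lambda_2\ge0$.

For $L=3$, put $\rho_i(\xi)\triangleq f_i(\bK_3)-f_i(\bK_2)$. Superposition with DPC achieves
\begin{equation}\label{eq:rates}
R_0=\min\{\rho_1(\xi),\rho_2(\xi)\},\qquad R_1=f_1(\bK_2)-f_1(\bK_1),\qquad R_2=f_2(\bK_1).
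\end{equation}
By the theorem of Geng and Nair \cite{GN}, the maximum of $\sum_j\lambda_jR_j$ over $\cC$ is the optimal value of\footnote{The theorem is proved for invertible channel matrices, strictly ordered weights and a covariance constraint. The stated form follows by continuity and by taking the union over the covariances that satisfy \eqref{eq:power}, as in \cite{WSS}. The value may also be written as $\min_\alpha\max_\xi F_\alpha$, with $F_\alpha$ as in \eqref{eq:Falpha}. Appendix E shows that the two forms agree.}
\begin{equation}\label{eq:main}
\max_{\xi\in\cX}\ \ \Phi(\xi)\triangleq\lambda_0\min\{\rho_1(\xi),\rho_2(\xi)\}+\lambda_1\big(f_1(\bK_2)-f_1(\bK_1)\big)+\lambda_2f_2(\bK_1).
\end{equation}
Our goal is to solve problem \eqref{eq:main}. It is nonconvex because of the interference terms $-f_1(\bK_1)$ and $-f_i(\bK_2)$.

For $\alpha\in[0,1]$, let $F_\alpha$ be the objective of \eqref{eq:main} with the minimum replaced by an average:
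\begin{equation}\label{eq:Falpha}
F_\alpha(\xi)\triangleq\lambda_0\big(\alpha\rho_1(\xi)+(1-\alpha)\rho_2(\xi)\big)+\lambda_1\big(f_1(\bK_2)-f_1(\bK_1)\big)+\lambda_2f_2(\bK_1).
\end{equation}
Then $\Phi=\min_\alpha F_\alpha$. Maximizing $F_\alpha$ is an instance of the \emph{layered problem}
\begin{equation}\label{eq:layered}
F^*\triangleq\max_{\xi\in\cX}\ F(\xi),\qquad F(\xi)\triangleq\sum_{l=1}^L\phi_l(\bK_l),\qquad \phi_l\triangleq p_lf_1+q_lf_2,
\end{equation}
whose real coefficients satisfy
\begin{equation}\label{eq:cond}
\kappa_l\triangleq-(p_l+q_l)\ge0\quad(l<L),\qquad p_L\ge0,\quad q_L\ge0.
\end{equation}
Indeed, the pairs $(p_l,q_l)$ of $F_\alpha$ are $(-\lambda_1,\lambda_2)$, $(\lambda_1-\alpha\lambda_0,-(1-\alpha)\lambda_0)$ and $(\alpha\lambda_0,(1-\alpha)\lambda_0)$. Thus $\kappa_1=\lambda_1-\lambda_2$ and $\kappa_2=\lambda_0-\lambda_1$.

\section{Layered Rate Maximization: Global Solution By Semidefinite Programming}
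This section solves problem \eqref{eq:layered} for any $L$ under condition \eqref{eq:cond}. We first introduce the MMSE coordinates of the two receivers, then derive a convex reformulation, and finally write it as an SDP.

\subsection{MMSE coordinates}
For $\bK\succeq0$, the error covariance in estimating $\bm{x}\sim\mathcal{N}(0,\bK)$ from $\bm{y}_i$ is
\begin{equation}
e_i(\bK)\triangleq(\bI+\bK\bJ_i)^{-1}\bK=\bK-\bK\bH_i^T(\bI+\bH_i\bK\bH_i^T)^{-1}\bH_i\bK.
\end{equation}
On the set $\cE_i\triangleq\{\bE\succeq0:\bH_i\bE\bH_i^T\prec\bI\}$, define $k_i(\bE)\triangleq(\bI-\bE\bJ_i)^{-1}\bE$. Also define
\begin{equation}
\bB_i\triangleq\begin{bmatrix}\bI\\ \bH_i\end{bmatrix},\qquad \bM_i(\bK,\bE)\triangleq\diag(\bK,\bI)-\bB_i\bE\bB_i^T,
\end{equation}
and let $\bG_i(\bK)\triangleq\bJ_i(\bI+\bK\bJ_i)^{-1}$ be the gradient of $f_i$. Lemma \ref{lem:mmse} collects the standard facts that we need. The LMI in Fact 2) is, up to congruence, the one used in \cite{Shi}.
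\begin{lemma}\label{lem:mmse}
The following hold for $i=1,2$.
\begin{itemize}
\item[1)] The map $e_i$ is a bijection from the semidefinite cone onto $\cE_i$, with inverse $k_i$.
\item[2)] For $\bK,\bE\succeq0$,
\begin{equation}\label{eq:lmi}
\bE\preceq e_i(\bK)\iff\bM_i(\bK,\bE)\succeq0\iff\bE\in\cE_i\ \text{ and }\ k_i(\bE)\preceq\bK.
\end{equation}
In particular, $e_i$ and $k_i$ preserve the semidefinite order, and $k_i$ is matrix convex.
\item[3)] With $\bE=e_i(\bK)$ and $\bG=\bG_i(\bK)$, we have $0\preceq\bE\preceq\bK$, $0\preceq\bG\preceq\bJ_i$, and
\begin{equation}\label{eq:G}
\bG=\bJ_i-\bJ_i\bE\bJ_i,\qquad \bG\bK=\bJ_i\bE,\qquad \bK\bG\bK=\bK-\bE.
\end{equation}
\end{itemize}
\end{lemma}
Appendix A gives the proof. We call $(e_i(\bK_1),\ldots,e_i(\bK_{L-1}),\bK_L)$ the \emph{$i$-coordinates} of a chain. The last matrix is deliberately left unchanged. By Lemma \ref{lem:mmse}, the $i$-coordinates map $\cX$ bijectively onto the convex set
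\begin{equation}\label{eq:Xi}
\cX_i\triangleq\{(\bE_1,\ldots,\bE_{L-1},\bS):\ 0\preceq\bE_1\preceq\cdots\preceq\bE_{L-1},\ \ \bM_i(\bS,\bE_{L-1})\succeq0,\ \ \cA(\bS)\preceq\bP\}.
\end{equation}
Hence any two chains are joined by a curve in $\cX$ that is a straight line in $i$-coordinates. We call it their \emph{$i$-segment} and parametrize it affinely by $[0,1]$.

In 2-coordinates, $f_1-f_2=\log\det(\bI+\bE\bD)$. This is concave when $\bD\succeq0$, which is the case solved globally in \cite{Shi}. In our problem $\bD$ is indefinite in general, and $f_1-f_2$ enters with both signs. So the change of variables alone does not give a convex problem.

\subsection{Convex reformulation of problem \eqref{eq:layered}}
Let $\cD_i(\xi;\txi)$ be the derivative of $F$ at $\xi$ along the $i$-segment from $\xi$ to $\txi=(\tK_1,\ldots,\tK_L)$. For $l<L$, define the affine matrix function
\begin{equation}
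\bGam_l(\bK,\bE)\triangleq p_l\bJ_1+q_l\bJ_2-\kappa_l\bJ_1\bK\bJ_1-q_l\bD\bE\bD.
\end{equation}
The next lemma is the heart of the paper.
\begin{lemma}\label{lem:key}
Let $\xi,\txi\in\cX$. Put $\bE_l=e_2(\bK_l)$ and $\bT_l=e_1(\tK_l)$ for $l<L$, and $\bW_i=(\bI+\bH_i\bK_L\bH_i^T)^{-1}$.
\begin{itemize}
\item[1)] We have
\begin{equation}\label{eq:D1}
\begin{split}
\cD_1(\xi;\txi)={}&\sum_{l<L}\Tr\big(\bGam_l(\bK_l,\bE_l)\bT_l+\kappa_l\bJ_1\bK_l+q_l\bD\bE_l\big)\\
&+p_L\big(\Tr(\bW_1(\bI+\bH_1\tK_L\bH_1^T))-n_1\big)+q_L\big(\Tr(\bW_2(\bI+\bH_2\tK_L\bH_2^T))-n_2\big).
\end{split}
\end{equation}
\item[2)] We have
\begin{equation}\label{eq:mono}
\cD_1(\xi;\txi)+\cD_2(\txi;\xi)\ \ge\ \sum_{l<L}\kappa_l\Tr\big(\bG_1(\tK_l)(\bK_l-\tK_l)\bG_2(\bK_l)(\bK_l-\tK_l)\big)\ \ge\ 0.
\end{equation}
\item[3)] At every point of every 1-segment or 2-segment, the derivative of $F$ is at most $2\gamma^3\sum_l(|p_l|+|q_l|)$ in absolute value. This part does not require \eqref{eq:cond}.
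\end{itemize}
\end{lemma}
Appendix B gives the proof. Inequality \eqref{eq:mono} resembles the monotonicity of the gradient of a concave function, except that the two derivatives are taken in different coordinates. Its right-hand side has one factor from each receiver, as does the subadditivity argument of \cite{GN}.

We measure the failure of stationarity by the \emph{gap}
\begin{equation}\label{eq:gap}
g(\xi)\triangleq\max_{\txi\in\cX}\cD_1(\xi;\txi).
\end{equation}
Taking $\txi=\xi$ shows that $g\ge0$. A chain is called \emph{stationary} if $\sum_l\Tr(\nabla\phi_l(\bK_l)(\tK_l-\bK_l))\le0$ for all $\txi\in\cX$. Let $\Lambda>0$ be any number with $\Lambda\ge2\gamma^3\sum_l(|p_l|+|q_l|)$.
\begin{prop}\label{prop:gap}
Assume \eqref{eq:cond}.
\begin{itemize}
\item[1)] The gap $g$ is a convex function of the 2-coordinates on $\cX_2$.
\item[2)] Every chain satisfies $F^*-F(\xi)\le2\sqrt{\Lambda g(\xi)}$.
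\item[3)] A chain is globally optimal if and only if it is stationary, and this holds if and only if $g(\xi)=0$.
\end{itemize}
\end{prop}
Appendix C gives the proof. Gap functions are standard for variational inequalities \cite{FP}, and the proof of part 2) follows Minty's argument \cite{Minty}. Part 3) is in line with the uniqueness results of \cite{LNY}. The decisive point is part 1): the nonconvex problem \eqref{eq:layered} has the same solutions as the convex problem of minimizing $g$ over $\cX_2$.

\subsection{The semidefinite program}
The maximization in \eqref{eq:gap} is an SDP in the 1-coordinates of $\txi$. We replace it by its dual. We also relax $\bK_l=k_2(\bE_l)$ and the definition of the weights $\bW_i$ to LMIs. The result is the following problem in the symmetric matrices $\bE_l,\bX_l$ $(l<L)$, $\bS$, $\bW_1$, $\bW_2$, $\bZ$ and $\bN$:
\begin{equation}\label{eq:sdp}
\begin{split}
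\min\ \ &\Tr(\bZ_{22})+\Tr(\bP\bN)+\sum_{l<L}\Tr(\kappa_l\bJ_1\bX_l+q_l\bD\bE_l)+p_L(\Tr\,\bW_1-n_1)+q_L(\Tr\,\bW_2-n_2)\\
\st\ \ &(\bE_1,\ldots,\bE_{L-1},\bS)\in\cX_2,\qquad \bM_2(\bX_l,\bE_l)\succeq0\quad(l<L),\\
&\begin{bmatrix}\bW_i&\bI\\ \bI&\bI+\bH_i\bS\bH_i^T\end{bmatrix}\succeq0\quad(i=1,2),\\
&\sum_{j=l}^{L-1}\bGam_j(\bX_j,\bE_j)\preceq\bB_1^T\bZ\bB_1\quad(l<L),\\
&p_L\bH_1^T\bW_1\bH_1+q_L\bH_2^T\bW_2\bH_2+\bZ_{11}\preceq\cA^*(\bN),\qquad \bZ\succeq0,\quad\bN\succeq0.
\end{split}
\end{equation}
Here $\bZ_{11}$ and $\bZ_{22}$ are the diagonal blocks of $\bZ$, of orders $n$ and $n_1$. Problem \eqref{eq:sdp} contains no logarithm. It has $O(L)$ LMIs, whose orders are linear in the numbers of antennas and in the order of $\bP$. Each feasible point defines the chain $\xi=(k_2(\bE_1),\ldots,k_2(\bE_{L-1}),\bS)$.
\begin{prop}\label{prop:sdp}
Assume \eqref{eq:cond}.
\begin{itemize}
\item[1)] The optimal value of problem \eqref{eq:sdp} is zero. The chains defined by its optimal solutions are exactly the global optima of problem \eqref{eq:layered}.
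\item[2)] A feasible point with objective value $\delta$ defines a chain with $g(\xi)\le\delta$.
\item[3)] For rational data and rational $\delta\in(0,1)$, a rational chain with $g(\xi)\le\delta$ can be computed in time polynomial in the length of the data and $\log(1/\delta)$.
\end{itemize}
\end{prop}
Appendix D gives the proof. By parts 2) of Propositions \ref{prop:gap} and \ref{prop:sdp}, any feasible point of \eqref{eq:sdp} also certifies how far its chain can be from optimal.

\section{Capacity Regions: Polynomial-Time Solution}
We now return to problem \eqref{eq:main}, in which the common rate is a minimum of two terms. We then treat confidential messages.

\subsection{Bisection algorithm for problem \eqref{eq:main}}
Scale the weights so that the largest equals one, and set $\Lambda=16\gamma^3$. Let $d\triangleq\rho_1-\rho_2$. For a rational chain, $d$ is the logarithm of a rational number, so its sign can be found exactly. Let $g_\alpha$ be the gap of $F_\alpha$, and let $\textsc{Solve}(\alpha)$ return a rational chain with $g_\alpha\le\delta$, as in Proposition \ref{prop:sdp}.

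The algorithm is listed in TABLE \ref{tab:alg}. Its first loop searches for the split $\alpha$ at which $d$ changes sign. The optimal chain may jump at that split. The second loop closes the jump by moving along a 2-segment, on which the gap stays small by convexity.

\begin{table}[htbp]
\centering
\caption{Pseudo code of the algorithm for problem \eqref{eq:main}}\label{tab:alg}
\begin{tabular}{|rl|}
\hline
1& $\delta\leftarrow(\epsilon/(4\Lambda))^2$, \ $\alpha_-\leftarrow0$, \ $\alpha_+\leftarrow1$\\
2& $\xi_-\leftarrow\textsc{Solve}(0)$; \ \textbf{if} $d(\xi_-)\ge0$ \textbf{return} $\xi_-$\\
3& $\xi_+\leftarrow\textsc{Solve}(1)$; \ \textbf{if} $d(\xi_+)\le0$ \textbf{return} $\xi_+$\\
4& \textbf{repeat} $\lceil\log_2(1/\delta)\rceil$ times\\
5& \quad $\alpha\leftarrow(\alpha_-+\alpha_+)/2$, \ $\xi\leftarrow\textsc{Solve}(\alpha)$\\
6& \quad \textbf{if} $d(\xi)\le0$ \textbf{then} $(\alpha_-,\xi_-)\leftarrow(\alpha,\xi)$ \textbf{else} $(\alpha_+,\xi_+)\leftarrow(\alpha,\xi)$\\
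7& \textbf{repeat} $\lceil\log_2(1/\delta)\rceil$ times\\
8& \quad $\xi\leftarrow$ midpoint of the 2-segment from $\xi_-$ to $\xi_+$\\
9& \quad \textbf{if} $d(\xi)\le0$ \textbf{then} $\xi_-\leftarrow\xi$ \textbf{else} $\xi_+\leftarrow\xi$\\
10& \textbf{return} $\xi_-$\\
\hline
\end{tabular}
\end{table}

The following proposition is our main result.
\begin{prop}\label{prop:main}
Let the channel matrices, the constraint \eqref{eq:power}, the weights and $\epsilon\in(0,1)$ be rational. The algorithm in TABLE \ref{tab:alg} returns a rational chain $\xi\in\cX$ whose rates \eqref{eq:rates} satisfy
\begin{equation}\label{eq:guarantee}
\sum_{j=0}^2\lambda_jR_j\ \ge\ \max_{(R_0',R_1',R_2')\in\cC}\ \sum_{j=0}^2\lambda_jR_j'\ -\ \epsilon.
\end{equation}
It solves $O(\log(2\gamma/\epsilon))$ instances of problem \eqref{eq:sdp}. Its running time in the Turing model is polynomial in the input length and $\log(1/\epsilon)$.
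\end{prop}
Appendix E gives the proof. The output is a single triple of covariances, so no time sharing is used. The signal-to-noise ratio affects the running time only through its logarithm.

Proposition \ref{prop:main} solves the weak optimization problem for $\cC$. When $\bH_1$ and $\bH_2$ are nonzero, $\cC$ is a convex body, and weak optimization implies weak separation \cite[Ch.~4]{GLS}. Hence one can also decide in polynomial time whether a given rate triple is achievable, up to a distance $\epsilon$ from the boundary.

\subsection{Extension to confidential messages}
Now suppose that each private message must be kept secret from the other receiver. Put $\sigma\triangleq f_1-f_2$. By \cite{LLPS} (see also \cite{EU}), the capacity region consists of the nonnegative triples that satisfy
\begin{equation}\label{eq:secret}
R_0\le\min\{\rho_1(\xi),\rho_2(\xi)\},\qquad R_1\le\sigma(\bK_1),\qquad R_2\le\sigma(\bK_1)-\sigma(\bK_2)
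\end{equation}
for some chain $\xi\in\cX$ of length three.

The last two bounds may be negative for a given chain, but this is harmless. Replace $\bK_1$ by a maximizer of $\sigma$ over $0\preceq\bK\preceq\bK_2$. This does not lower any bound. It also makes the last two nonnegative, as comparison with $\bK=0$ and $\bK=\bK_2$ shows. So the positive parts of the three bounds always form an achievable triple, and the maximum weighted sum rate is the maximum of the weighted sum of the bounds.

Averaging the two common rates with weight $\alpha$ gives a layered problem whose pairs $(p_l,q_l)$ are
\begin{equation}\label{eq:secretpq}
(\lambda_1+\lambda_2,\,-\lambda_1-\lambda_2),\qquad(-\lambda_2-\alpha\lambda_0,\ \lambda_2-(1-\alpha)\lambda_0),\qquad(\alpha\lambda_0,\,(1-\alpha)\lambda_0).
\end{equation}
Here $\kappa_1=0$ and $\kappa_2=\lambda_0$, so \eqref{eq:cond} holds for all nonnegative weights.
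\begin{prop}\label{prop:secret}
With the coefficients \eqref{eq:secretpq}, Proposition \ref{prop:main} holds for the region \eqref{eq:secret} and arbitrary nonnegative rational weights. The rates of the returned chain are the positive parts of the bounds in \eqref{eq:secret}.
\end{prop}
The proof in Appendix E covers this case as well.

\section{A Numerical Example}
The following example is exact and can be checked by hand. Take $\bH_1=[1\ \ 0]$, $\bH_2=[0\ \ 1]$, the unscaled weights $(\lambda_0,\lambda_1,\lambda_2)=(188,147,126)$, and the constraint $\bS\preceq\bP$. Define $\bP$ and a chain by
\begin{equation*}
\bK_1=\frac1{20}\begin{bmatrix}1&4\\4&16\end{bmatrix},\qquad \bK_2=\frac1{20}\begin{bmatrix}21&14\\14&21\end{bmatrix},\qquad \bK_3=\bP=\frac1{20}\begin{bmatrix}62&55\\55&62\end{bmatrix}.
\end{equation*}
The three layers are beams along $(1,4)$, $(2,1)$ and $(1,1)$. The objective is not concave in the covariances or in 2-coordinates, since for diagonal $\bK_1$ it is strictly convex in the $(1,1)$ entry of $\bK_1$ and of $e_2(\bK_1)$.

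For $\alpha=53/94$, the gradients are $\nabla\phi_1=\diag(-140,70)$, $\nabla\phi_2=\diag(20,-40)$ and $\nabla\phi_3\succ0$. Let
\begin{equation*}
\bY_1=10\begin{bmatrix}16&-4\\-4&1\end{bmatrix},\qquad \bY_2=20\begin{bmatrix}1&-2\\-2&4\end{bmatrix},\qquad \bY_3=40\begin{bmatrix}1&-1\\-1&1\end{bmatrix}.
\end{equation*}
These matrices are positive semidefinite, $\bY_l$ annihilates layer $l$, and $\nabla\phi_l=\bY_{l+1}-\bY_l$ for $l=1,2$. For any $\txi\in\cX$,
\begin{equation*}
\sum_l\Tr(\nabla\phi_l\tK_l)=\Tr\big((\nabla\phi_3+\bY_3)\tK_3\big)-\sum_l\Tr\big(\bY_l(\tK_l-\tK_{l-1})\big)\le\Tr\big((\nabla\phi_3+\bY_3)\bP\big),
\end{equation*}
with equality at the given chain. The chain is therefore stationary, and it maximizes $F_\alpha$ by Proposition \ref{prop:gap}. Moreover $\rho_1=\rho_2=\log2$, so it also solves problem \eqref{eq:main}. The triple $(\log2,\ \log\frac{41}{21},\ \log\frac95)$ thus lies on the boundary of $\cC$, with weighted sum about $302.72$.

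\section{Conclusions}
We have shown that the capacity region of the two-receiver Gaussian MIMO broadcast channel with a common message can be computed in polynomial time, with private or with confidential individual messages. The auxiliary MMSE and weight matrices do not make the rate concave, but they make its stationarity gap convex, and this yields an exact SDP for each split of the common weight. The split itself is found by bisection and is not part of the SDP. The argument pairs one coordinate system with each receiver, and we make no claim for three or more arbitrary receivers. We have not compared the practical speed of the method with that of existing local algorithms.

\appendices
\section{The Proof of Lemma \ref{lem:mmse}}
We drop the index $i$. Since $e(\bK)$ is an error covariance, $0\preceq e(\bK)\preceq\bK$. Direct multiplication gives
\begin{equation}\label{eq:A1}
\bI-\bH e(\bK)\bH^T=(\bI+\bH\bK\bH^T)^{-1}\succ0,
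\end{equation}
so $e(\bK)\in\cE$. For $\bE\in\cE$, we have
\begin{equation}\label{eq:A2}
k(\bE)=\bE+\bE\bH^T(\bI-\bH\bE\bH^T)^{-1}\bH\bE\succeq0.
\end{equation}
Each of the relations $\bE=e(\bK)$ and $\bK=k(\bE)$ implies $\bI-\bE\bJ=(\bI+\bK\bJ)^{-1}$, and hence implies the other. This proves Fact 1).

For Fact 2), note that
\begin{equation*}
\bQ\bM(\bK,\bE)\bQ^T=\begin{bmatrix}\bK-\bE&\bK\bH^T\\ \bH\bK&\bI+\bH\bK\bH^T\end{bmatrix},\qquad\text{where }\ \bQ=\begin{bmatrix}\bI&0\\ \bH&-\bI\end{bmatrix}.
\end{equation*}
The Schur complement of the lower block is $e(\bK)-\bE$, which gives the first equivalence in \eqref{eq:lmi}. If $\bE\preceq e(\bK)$, then $\bE\in\cE$ by \eqref{eq:A1}. For $\bE\in\cE$, the Schur complement of the lower block of $\bM(\bK,\bE)$ itself is $\bK-k(\bE)$, by \eqref{eq:A2}. This gives the second equivalence.

Order preservation follows from \eqref{eq:lmi} and Fact 1). Since $\bM$ is affine, every convex combination of pairs $(k(\bE),\bE)$ satisfies the LMI. By \eqref{eq:lmi}, this says that $k$ is matrix convex.

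Finally, $\bG=\bH^T(\bI+\bH\bK\bH^T)^{-1}\bH$ lies between $0$ and $\bJ$. The first identity in \eqref{eq:G} follows from \eqref{eq:A1}, and the other two follow from the two expressions for $e(\bK)$.

\section{The Proof of Lemma \ref{lem:key}}
Differentiating $k_i$ shows that a velocity $\dot{\bE}$ in $i$-coordinates corresponds to
\begin{equation}\label{eq:B0}
\dot{\bK}=(\bI+\bK\bJ_i)\dot{\bE}(\bI+\bJ_i\bK).
\end{equation}
Fix $l<L$ and drop this index. Write $\bE=e_2(\bK)$, $\bT=e_1(\tK)$ and $\bG_i=\bG_i(\bK)$. Let $a$ and $b$ be the contributions of $\phi=pf_1+qf_2$ to $\cD_1(\xi;\txi)$ and $\cD_2(\txi;\xi)$, respectively.

\emph{\underline{In the first step}}, we compute $a$. By \eqref{eq:B0} and $(\bI+\bK\bJ_1)e_1(\bK)=\bK$,
\begin{equation}\label{eq:B1}
a=\Tr\big((\bI+\bJ_1\bK)(p\bG_1+q\bG_2)(\bI+\bK\bJ_1)\bT\big)-\Tr\big((p\bG_1+q\bG_2)(\bK+\bK\bJ_1\bK)\big).
\end{equation}
We have $(\bI+\bJ_i\bK)\bG_i=\bG_i(\bI+\bK\bJ_i)=\bJ_i$. Writing $\bI+\bJ_1\bK=(\bI+\bJ_2\bK)+\bD\bK$ and using \eqref{eq:G}, we get
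\begin{align*}
(\bI+\bJ_1\bK)\bG_1(\bI+\bK\bJ_1)&=\bJ_1+\bJ_1\bK\bJ_1,\\
(\bI+\bJ_1\bK)\bG_2(\bI+\bK\bJ_1)&=\bJ_2+\bJ_2\bK\bJ_2+\bJ_2\bK\bD+\bD\bK\bJ_2+\bD(\bK-\bE)\bD\\
&=\bJ_2+\bJ_1\bK\bJ_1-\bD\bE\bD,\\
\Tr\big(\bG_1(\bK+\bK\bJ_1\bK)\big)&=\Tr(\bJ_1\bK),\\
\Tr\big(\bG_2(\bK+\bK\bJ_1\bK)\big)&=\Tr(\bJ_2\bE)+\Tr(\bJ_1(\bK-\bE))=\Tr(\bJ_1\bK)-\Tr(\bD\bE).
\end{align*}
Substituting into \eqref{eq:B1} and using $p+q=-\kappa$ gives
\begin{equation}\label{eq:B2}
a=\Tr\big((p\bJ_1+q\bJ_2-\kappa\bJ_1\bK\bJ_1-q\bD\bE\bD)\bT\big)+\kappa\Tr(\bJ_1\bK)+q\Tr(\bD\bE).
\end{equation}
The last matrix of the chain moves linearly, and
\begin{equation*}
\Tr\big(\bG_i(\bK_L)(\tK_L-\bK_L)\big)=\Tr\big(\bW_i(\bI+\bH_i\tK_L\bH_i^T)\big)-n_i.
\end{equation*}
Summing over $l$ proves part 1).

\emph{\underline{In the second step}}, we add $a$ and $b$. Exchange the two receivers and the two chains in \eqref{eq:B2}. This swaps $p$ with $q$, swaps $\bE$ with $\bT$, and changes the sign of $\bD$. Hence
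\begin{equation}\label{eq:B3}
b=\Tr\big((p\bJ_1+q\bJ_2-\kappa\bJ_2\tK\bJ_2-p\bD\bT\bD)\bE\big)+\kappa\Tr(\bJ_2\tK)-p\Tr(\bD\bT).
\end{equation}
Note that $p\bJ_1+q\bJ_2-p\bD=-\kappa\bJ_2$ and $p\bJ_1+q\bJ_2+q\bD=-\kappa\bJ_1$. Put $\tG_1=\bG_1(\tK)=\bJ_1-\bJ_1\bT\bJ_1$, and recall that $\bG_2=\bJ_2-\bJ_2\bE\bJ_2$. Then \eqref{eq:B2} and \eqref{eq:B3} give
\begin{equation}\label{eq:B4}
a+b=\kappa\,\Tr\big(\tG_1\bK+\bG_2\tK-\bJ_1\bE-\bJ_2\bT+\bD\bE\bD\bT\big).
\end{equation}
On the other hand, \eqref{eq:G} gives
\begin{equation}\label{eq:B5}
\Tr\big(\tG_1(\bK-\tK)\bG_2(\bK-\tK)\big)=\Tr\big(\tG_1(\bK-\bE)\big)+\Tr\big(\bG_2(\tK-\bT)\big)-2\Tr(\bJ_1\bT\bJ_2\bE).
\end{equation}
Expand $\tG_1\bE$ and $\bG_2\bT$ in \eqref{eq:B5}, and use
\begin{equation*}
\Tr(\bD\bE\bD\bT)=\Tr(\bJ_1\bT\bJ_1\bE)+\Tr(\bJ_2\bE\bJ_2\bT)-2\Tr(\bJ_1\bT\bJ_2\bE).
\end{equation*}
The right-hand side of \eqref{eq:B5} becomes the trace in \eqref{eq:B4}. Therefore
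\begin{equation}
a+b=\kappa\,\Tr\big(\tG_1(\bK-\tK)\bG_2(\bK-\tK)\big).
\end{equation}
This is nonnegative, because $\kappa\ge0$, $\tG_1\succeq0$ and $\bG_2\succeq0$. The last matrix contributes
\begin{equation*}
\Tr\big((\nabla\phi_L(\bK_L)-\nabla\phi_L(\tK_L))(\tK_L-\bK_L)\big),
\end{equation*}
which is nonnegative because $\phi_L$ is concave. This proves part 2).

\emph{\underline{In the last step}}, we bound the derivative. Each coordinate of a chain is positive semidefinite with trace at most $P_T$. Its velocity along a segment therefore has nuclear norm at most $2P_T$. Moreover, $\Vert\bI+\bK_l\bJ_i\Vert\le\gamma$ and $\Vert\bG_j\Vert\le\Vert\bJ_j\Vert$. By \eqref{eq:B0}, the derivative of each $f_j(\bK_l)$ is at most $2P_T\Vert\bJ_j\Vert\gamma^2\le2\gamma^3$ in absolute value. This proves part 3).

\section{The Proof of Proposition \ref{prop:gap}}
Fix $\txi$ and view \eqref{eq:D1} as a function of $(\bE_1,\ldots,\bE_{L-1},\bK_L)$. By \eqref{eq:G}, the terms that contain $\bK_l$ for $l<L$ add up to
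\begin{equation}\label{eq:C1}
\kappa_l\Tr\big((\bJ_1-\bJ_1\bT_l\bJ_1)\bK_l\big)=\kappa_l\Tr\big(\bG_1(\tK_l)\,k_2(\bE_l)\big).
\end{equation}
This is convex in $\bE_l$, since $\kappa_l\bG_1(\tK_l)\succeq0$ and $k_2$ is matrix convex. The other terms with $l<L$ are affine in $\bE_l$. The last two terms are convex in $\bK_L$, since matrix inversion is matrix convex and $p_L,q_L\ge0$. A maximum of convex functions is convex, which proves part 1).

For part 2), let $\xi_t$ be the 2-segment from a global maximizer $\xi_0$ to $\xi_1=\xi$. The 2-segment from $\xi_t$ to $\xi$ is the same curve traversed at $1-t$ times the speed. Hence, by \eqref{eq:mono},
\begin{equation*}
(1-t)\frac{d}{dt}F(\xi_t)=\cD_2(\xi_t;\xi)\ge-\cD_1(\xi;\xi_t)\ge-g(\xi).
\end{equation*}
The derivative is also at least $-\Lambda$, by part 3) of Lemma \ref{lem:key}. Therefore
\begin{equation*}
F^*-F(\xi)\le\int_0^1\min\Big\{\Lambda,\frac{g(\xi)}{1-t}\Big\}\,dt\le\int_0^1\sqrt{\frac{\Lambda g(\xi)}{1-t}}\,dt=2\sqrt{\Lambda g(\xi)}.
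\end{equation*}

For part 3), a global maximizer is stationary because $\cX$ is convex. At a stationary chain, $F$ has nonpositive derivative along every smooth curve in $\cX$ that starts there, and in particular along every 1-segment. Thus $g=0$. Finally, $g=0$ implies global optimality by part 2).

\section{The Proof of Proposition \ref{prop:sdp}}
\emph{\underline{In the first step}}, we eliminate $(\bZ,\bN)$. Fix the other variables of \eqref{eq:sdp} so that they satisfy the constraints not involving $\bZ$ or $\bN$. Write $\bGam_l=\bGam_l(\bX_l,\bE_l)$ for $l<L$, and $\bGam_L=p_L\bH_1^T\bW_1\bH_1+q_L\bH_2^T\bW_2\bH_2$. Consider the SDP
\begin{equation}\label{eq:inner}
\max\ \Big\{\sum_{l<L}\Tr(\bGam_l\bT_l)+\Tr(\bGam_L\tK_L):\ (\bT_1,\ldots,\bT_{L-1},\tK_L)\in\cX_1\Big\}.
\end{equation}
Use $\tK_L\succeq0$ and the increments $\bT_l-\bT_{l-1}\succeq0$, with $\bT_0=0$, as variables. Attach the multiplier $\bZ$ to $\bM_1(\tK_L,\bT_{L-1})\succeq0$, and $\bN$ to $\cA(\tK_L)\preceq\bP$. The dual problem is to minimize $\Tr(\bZ_{22})+\Tr(\bP\bN)$ subject to the last two lines of \eqref{eq:sdp}.

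Choose $s>0$ with $\cA(s\bI)\preceq\bP/2$. Then choose $s'>0$ with $(L-1)s'\bB_i\bB_i^T\preceq\frac12\diag(s\bI,\bI)$ for $i=1,2$. The point
\begin{equation}\label{eq:slater}
(s'\bI,\ 2s'\bI,\ \ldots,\ (L-1)s'\bI,\ s\bI)
\end{equation}
is strictly feasible for both $\cX_1$ and $\cX_2$. By Slater's theorem, the dual optimum is attained and equals the value of \eqref{eq:inner}.

\emph{\underline{In the second step}}, we compare with the gap. Let $\xi$ be the chain defined by the fixed variables. By the first step, the minimum of the objective of \eqref{eq:sdp} over $(\bZ,\bN)$ is $\max_{\txi}\hat{\cD}(\txi)$. Here $\hat{\cD}(\txi)$ is the right-hand side of \eqref{eq:D1}, with $\bX_l$ in place of $\bK_l$ for $l<L$, and with the variables $\bW_i$ in place of $(\bI+\bH_i\bS\bH_i^T)^{-1}$.

By \eqref{eq:lmi} and a Schur complement, the constraints say precisely that
\begin{equation}\label{eq:relax}
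\bX_l\succeq\bK_l,\qquad \bW_i\succeq(\bI+\bH_i\bS\bH_i^T)^{-1}.
\end{equation}
The coefficients of $\bX_l$ and $\bW_i$ in $\hat{\cD}(\txi)$ are positive semidefinite, by \eqref{eq:C1} and \eqref{eq:cond}. Hence $\hat{\cD}(\txi)\ge\cD_1(\xi;\txi)$, with equality when \eqref{eq:relax} holds with equality.

It follows that the least objective value among the feasible points that define $\xi$ is attained and equals $g(\xi)$. This proves part 2). Since $F$ attains its maximum on $\cX$, part 1) follows from part 3) of Proposition \ref{prop:gap}.

\emph{\underline{In the last step}}, we bound the running time. We use the following standard result \cite{GLS,dKV}. Suppose that the feasible set of a rational SDP contains the ball of radius $r$ about a given rational point and lies in the concentric ball of radius $R$. Then a rational feasible point within $\delta$ of the optimal value can be found in time polynomial in the length of the data, $\log(R/r)$ and $\log(1/\delta)$.

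Let $\beta$ be the length of our data. The numbers $s,s'$ in \eqref{eq:slater} can be chosen rational, of length ${\rm poly}(\beta)$. Complete \eqref{eq:slater} by $\bX_l=s\bI$, $\bW_i=2\bI$, $\bZ=z\bI$ and $\bN=\nu\bI$. We have $\bB_1^T\bB_1\succeq\bI$ and $\cA^*(\bI)\succ0$. So taking first $z$ and then $\nu$ large enough, both at most $2^{{\rm poly}(\beta)}$, gives a strictly feasible point of \eqref{eq:sdp} of polynomial length. The eigenvalues of a positive definite rational matrix of polynomial length are at least $2^{-{\rm poly}(\beta)}$. Hence a ball of radius $2^{-{\rm poly}(\beta)}$ about this point is feasible.

Next, take an optimal solution with equality in \eqref{eq:relax}. Its matrices $\bE_l,\bX_l,\bS$ have norm at most $P_T$, and $\Vert\bW_i\Vert\le1$. Thus the objective of \eqref{eq:inner} is at most $2^{{\rm poly}(\beta)}$ in absolute value on $\cX_1$. At the point \eqref{eq:slater}, the two dualized constraints have slack at least $\eta\bI$, where $\eta\ge2^{-{\rm poly}(\beta)}$. The dual optimal value therefore exceeds the primal objective at that point by at least $\eta(\Tr\,\bZ+\Tr\,\bN)$. It follows that $\Tr\,\bZ+\Tr\,\bN\le2^{{\rm poly}(\beta)}$.

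We may thus bound all entries of the variables by $2^{{\rm poly}(\beta)}$ without changing the optimal value or cutting the inner ball. The quoted result gives a rational feasible point with objective at most $\delta$. Its chain is computed exactly by rational matrix inversion. This proves part 3).

\section{The Proof of Propositions \ref{prop:main} and \ref{prop:secret}}
In both settings, let $\Phi$ be the weighted sum of the three rate expressions, and let $F_\alpha$ be its averaged version. The maximum weighted sum rate is $\Phi^*\triangleq\max_{\cX}\Phi$, and
\begin{equation}\label{eq:E1}
F_\alpha-F_{\alpha'}=(\alpha-\alpha')\lambda_0d,\qquad F_\alpha-|d|\le\Phi\le F_\alpha.
\end{equation}
Since all weights are at most one, the absolute values of the coefficients of $F_\alpha$ sum to at most $8$, and those of $d$ sum to $4$. So $\Lambda=16\gamma^3$ is admissible in Proposition \ref{prop:gap}, and it bounds the derivative of $d$ along every segment. By \eqref{eq:gap} and \eqref{eq:E1},
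\begin{equation}\label{eq:E2}
|g_\alpha(\xi)-g_{\alpha'}(\xi)|\le\Lambda|\alpha-\alpha'|\quad\text{for all }\xi\in\cX.
\end{equation}
Write $F_\alpha^*=\max_{\cX}F_\alpha$, so that $F_\alpha^*\ge\Phi^*$.

If the algorithm stops in Step 2, then $\Phi=F_0$ at the returned chain. If it stops in Step 3, then $\Phi=F_1$ there. In either case Proposition \ref{prop:gap} gives $\Phi\ge F_\alpha^*-2\sqrt{\Lambda\delta}\ge F_\alpha^*-\epsilon$ for the corresponding $\alpha$.

Otherwise, both loops maintain $d(\xi_-)\le0<d(\xi_+)$. After the first loop, $\alpha_+-\alpha_-\le\delta$. Put $\alpha=\alpha_-$. By \eqref{eq:E2}, both $\xi_-$ and $\xi_+$ satisfy $g_\alpha\le\delta+\Lambda\delta\le2\Lambda\delta$. By the convexity of $g_\alpha$, the same bound holds on the whole 2-segment between them.

The second loop ends with a piece of this segment of parameter length at most $\delta$, across which $d$ changes sign. The returned chain $\xi$ therefore satisfies $|d(\xi)|\le\Lambda\delta$. By \eqref{eq:E1} and Proposition \ref{prop:gap},
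\begin{equation}\label{eq:E3}
\Phi(\xi)\ge F_\alpha(\xi)-\Lambda\delta\ge F_\alpha^*-2\sqrt{2\Lambda^2\delta}-\Lambda\delta\ge F_\alpha^*-4\Lambda\sqrt\delta=F_\alpha^*-\epsilon.
\end{equation}
In all cases $\Phi(\xi)\ge\Phi^*-\epsilon$, which is \eqref{eq:guarantee}. For confidential messages, taking positive parts can only increase the weighted sum. Letting $\epsilon\to0$ also shows that $\Phi^*=\min_\alpha F_\alpha^*$.

The algorithm calls $\textsc{Solve}$ at most $2+\lceil\log_2(1/\delta)\rceil$ times, each time with a dyadic $\alpha$ of $O(\log(1/\delta))$ bits. The second loop forms convex combinations of two fixed rational points of $\cX_2$, with dyadic coefficients of the same length. Each sign test compares two products of determinants of rational matrices. Since $\log(1/\delta)=O(\log(2\gamma/\epsilon))$, part 3) of Proposition \ref{prop:sdp} shows that the total time is polynomial. This completes the proof.

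\end{document}
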